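# A short proof that SLE₂ decorated with Brownian loops is Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki and Sauzedde proved that a radial SLE₂ curve, with the loops it meets in an independent Brownian loop soup added in chronological order, is a planar Brownian motion. We give a short proof, valid in every proper simply connected domain. It also gives the joint scaling limit of random walk and its loop-erasure. Beyond the classical scaling limits and the classical discrete identity, the main tool is that planar Brownian motion immediately closes loops around its starting point.

## 1. Introduction

### The theorem

A *path* is a continuous map $w:[0,t_w]\to\mathbb C$. In set-theoretic expressions it stands for its range. Paths form a Polish space $\mathcal P$ under the distance
$$|t_w-t_{w'}|+\sup_{t\ge0}|w(t\wedge t_w)-w'(t\wedge t_{w'})|.$$
A *loop* is a path $\ell$ with $t_\ell>0$ and $\ell(0)=\ell(t_\ell)$. We write $\bar\ell$ for its periodic extension. For a path $g$, put
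$$\sigma(g,\ell)=\inf\{s:g(s)\in\ell\},\qquad \inf\emptyset=\infty.$$

Let $\mathbb P_{t,x}$ be the law of the Brownian bridge from $x$ to $x$ of duration $t$. The *Brownian loop soup* $\mathcal L$ is the Poisson process with intensity
$$\mu=\int_{\mathbb C}\int_0^\infty\frac{1}{2\pi t^2}\,\mathbb P_{t,x}\,dt\,dx .$$
The loop soup of a domain consists of the loops of $\mathcal L$ contained in that domain.

Fix a simply connected domain $D\subsetneq\mathbb C$ containing the starting point, which we take to be $0$. We assume neither boundedness nor boundary regularity. Let $\gamma:[0,1]\to\overline D$ be a radial SLE₂ curve independent of $\mathcal L$, traversed from $0$ to a boundary point distributed according to harmonic measure. Its parametrisation will not matter. Set
$$\sigma_\ell=\sigma(\gamma,\ell),\qquad \mathcal L_\gamma=\{\ell\in\mathcal L:\ell\subset D,\ \sigma_\ell<\infty\},\qquad T(s)=\sum_{\ell\in\mathcal L_\gamma,\ \sigma_\ell<s}t_\ell .$$

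Paths on $n^{-1}\mathbb Z^2$ are interpolated linearly, each step taking time $1/(2n^2)$. Let $W^n$ be simple random walk from $0$, stopped at the first time $\tau^n$ that it hits $\partial D$. Its last step may be cut short. Let $\gamma^n$ be its chronological loop-erasure. We view $\gamma^n$ and $\gamma$ in the Polish space $\mathcal U$ of curves, with the uniform distance modulo increasing reparametrisation.

**Theorem 1.**

**(a)** *Almost surely, the times $\sigma_\ell$, $\ell\in\mathcal L_\gamma$, are distinct. Each $\ell\in\mathcal L_\gamma$ visits $\gamma(\sigma_\ell)$ at exactly one time $\theta_\ell$, and $0<\theta_\ell<t_\ell$.*

**(b)** *Almost surely, $t_X:=\sum_{\ell\in\mathcal L_\gamma}t_\ell$ is finite, and there is a unique continuous $X:[0,t_X]\to\overline D$ such that*
$$X\big(T(\sigma_\ell)+u\big)=\bar\ell(\theta_\ell+u)\qquad\text{for all }\ell\in\mathcal L_\gamma,\ 0\le u\le t_\ell. \tag{1}$$

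**(c)** *$X$ has the law of Brownian motion started at $0$ and stopped on leaving $D$.*

**(d)** *$(\gamma^n,W^n)$ converges in law to $(\gamma,X)$ in $\mathcal U\times\mathcal P$.*

### Previous work

Lawler and Werner conjectured this description of Brownian motion, in the chordal setting [LW, Conjecture 1]. The corresponding identity for filled hulls is due to Lawler, Schramm and Werner [LSW1], and the identity for ranges to Sapozhnikov and Shiraishi [SS]. Zhan [Z] coupled SLE₂ with Brownian motion so that the former is a loop-erasure of the latter. Recently Cai [C], and Cai, Li and Shiraishi [CLS] in dimension three, showed that the identity for ranges characterises the law of the curve.

Theorem 1 is due to Berestycki and Sauzedde [BS]. Parts (a)–(c) are their main theorem (Theorem 1.1, stated precisely as Theorem 1.5). Part (d) is their joint convergence result, for the discretisation of their Section 5. Theirs is the only proof I know, and it is the one invoked in [CLSX]. That paper also cites earlier work of Ambrosio [A] on this reconstruction, which I have not been able to consult.

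The proof in [BS] has four main parts.

1. The concatenation is constructed and shown to be a continuous path (§2).
2. A metric on pairs (curve, collection of loops) is introduced, and concatenation is shown to be continuous at regular pairs (§§3–4).
3. The pair $(\gamma,\mathcal L)$ is shown to be regular. This uses the dimension of SLE₂, equicontinuity of the soup, density of the attachment times and Beurling's projection principle (§5).
4. The discrete pairs are shown to converge in that metric. The main difficulty is to bound the time spent in small loops, which is done through polynomial estimates for loop-erased random walk (§6).

### What is new

The contribution of this paper is a simpler proof. As in [SS] and [BS], we start from the discrete identity. We then take a joint subsequential limit $(\gamma,\mathcal L,W)$ of the loop-erasure, the soup and the walk. The path $W$ is already continuous and Brownian, so we only need to check that it satisfies (1).

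Each loop of $\mathcal L_\gamma$ occupies a time interval of $W$, and these intervals come in the right order. The key point is that they cover almost every time. Just after a typical time $t$, the walk surrounds its position at time $t$. On the other hand, it never returns to the part of the loop-erasure that it has left behind. Together these two facts force $t$ to lie inside a macroscopic loop of the soup.

This makes parts 1, 2 and 4 above unnecessary and reduces part 3 to Lemma 5 below. Finiteness of $t_X$ and continuity of $X$ come out as consequences. No result of [BS] is used.

We do not recover the deterministic continuity theorem of [BS], which also applies to curves other than SLE₂. Nor do we treat the chordal variant sketched in their introduction.

## 2. Classical ingredients

We use textbook facts about Brownian motion, Poisson processes and weak convergence, together with two published limit theorems.

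**(A) Loop-erased random walk** [LSW2, Theorem 1.1]. *For every simply connected $D\subsetneq\mathbb C$ containing $0$, the curve $\gamma^n$ converges in law to $\gamma$ in $\mathcal U$.*

The *random walk loop soup* $\mathcal L^n$ is the Poisson process of rooted nearest-neighbour loops on $n^{-1}\mathbb Z^2$ in which a loop $\omega$ with $|\omega|\ge1$ steps has intensity $4^{-|\omega|}/|\omega|$. Put
$$h(\ell)=\max\big(|\ell(0)|,\,1/t_\ell\big).$$
For each $R$, both $\mathcal L$ and $\mathcal L^n$ have finitely many loops with $h<R$.

**(B) Loop soups** (a weak form of [LT, Theorem 1.1]). *One can couple $\mathcal L^n$ and $\mathcal L$ so that the following holds for all $R,\varepsilon>0$. With probability tending to one, the loops with $h<R$ in the two soups are in a bijection that moves each loop by at most $\varepsilon$ in $\mathcal P$.*

List the soups in increasing order of $h$, as $\mathcal L=(\ell_i)_{i\ge1}$ and $\mathcal L^n=(\ell_i^n)_{i\ge1}$. Ties in $\mathcal L^n$ are broken by a fixed rule. There are no ties in $\mathcal L$, because $h$ has no atoms under $\mu$. Thus (B) gives $\mathcal L^n\to\mathcal L$ in law in $\mathcal P^{\mathbb N}$. Note that $h(\ell_i)\to\infty$.

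### Inserting discrete loops

Take $\gamma^n=(x_0,\dots,x_k)$ and $\mathcal L^n$ independent. Consider the loops of $\mathcal L^n$ that lie in $D$ and meet $\gamma^n$. Assign each of them to the vertex $x_j$ of least index that it visits, and reroot it at a uniformly chosen visit to $x_j$. Now follow $\gamma^n$, and on reaching $x_j$ run through the loops assigned to it in uniformly random order. We call these the *inserted loops*.

The next lemma is classical; see [LL, Chapter 9] and [L]. We include the proof for completeness.

**Lemma 2.** *The curve $\gamma^n$ and the resulting path have the joint law of $(\gamma^n,W^n)$.*

*Proof.* Condition on $\gamma^n$. For $j<k$, let $\Omega_j$ be the set of lattice loops in $D$ that are rooted at $x_j$ and avoid $x_0,\dots,x_{j-1}$, including the loop with no steps. Cutting at last visits, each stopped walk with loop-erasure $\gamma^n$ is uniquely a concatenation
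$$\omega_0,\ [x_0,x_1],\ \omega_1,\ \dots,\ \omega_{k-1},\ [x_{k-1},x_k],\qquad \omega_j\in\Omega_j,$$
and every such concatenation occurs. Its probability is $4^{-k}\prod_j4^{-|\omega_j|}$. Hence $\sum_{\omega\in\Omega_j}4^{-|\omega|}<\infty$, and the $\omega_j$ are conditionally independent, with laws proportional to $4^{-|\omega|}$.

The soup loops assigned to different vertices are also independent. Fix $j$, and let $m(\omega)$ be the number of returns of $\omega\in\Omega_j$ to $x_j$. A nontrivial $\omega\in\Omega_j$ arises from exactly $|\omega|$ pairs (rooted loop, chosen visit), each of intensity $4^{-|\omega|}/(|\omega|\,m(\omega))$. So the rerooted loops at $x_j$ form a Poisson process with intensity $4^{-|\omega|}/m(\omega)$, whose total mass $\lambda$ is finite.

Their concatenation in random order equals a given $\omega$ with $m$ returns with probability
$$e^{-\lambda}\,4^{-|\omega|}\sum_{p\ge0}\frac1{p!}\sum_{\substack{m_1+\dots+m_p=m\\ m_1,\dots,m_p\ge1}}\frac1{m_1\cdots m_p}.$$
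The double sum is the coefficient of $z^m$ in $\exp\big(\sum_{q\ge1}z^q/q\big)=1/(1-z)$, so it equals $1$. The concatenation therefore has the law of $\omega_j$. ∎

From now on $W^n$ is built in this way. Call $u\in[0,\tau^n]$ a *spine time* if it is not interior to the time interval of an inserted loop. At a spine time, $W^n(u)=\gamma^n(s)$ for some $s$. The rest of the walk then consists of the rest of $\gamma^n$ and of loops $\ell$ with $\sigma(\gamma^n,\ell)\ge s$. Since $\gamma^n$ is simple,
$$W^n[u,\tau^n]\cap\gamma^n[0,s]=\{W^n(u)\}. \tag{2}$$

## 3. Lasso times

It is classical that planar Brownian motion closes loops around its starting point. We record this in a form that survives uniform approximation.

Let $\phi:[1,2]\to\mathbb C$ be the constant-speed polygonal path through
$$-3-2i,\quad 2-2i,\quad 2+2i,\quad -2+2i,\quad -2-3i.$$
It goes once around $0$ and crosses itself at $-2-2i$. Call $t<t_w$ a *lasso time* of a path $w$ if, for infinitely many $r\in\{1,\frac12,\frac13,\dots\}$,
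$$\sup_{1\le u\le2}\left|\frac{w(t+r^2u)-w(t)}{r}-\phi(u)\right|<\frac12. \tag{3}$$
We write $B(z,r)$ for the open disc of centre $z$ and radius $r$.

**Lemma 3.** *Let $t$ be a lasso time of $w$, let $z=w(t)$, and let $w^n\to w$ in $\mathcal P$. There are arbitrarily small $r>0$ such that, for all large $n$, the arc $w^n[t+r^2,t+2r^2]$ has the following properties.*

**(i)** *It avoids $B(z,r)$, and it meets every path joining $B(z,r)$ to $\mathbb C\setminus B(z,5r)$.*

**(ii)** *If $z\notin D$, it is not contained in $D$.*

*Proof.* Take $r$ satisfying (3) with $t+2r^2<t_w$. The inequality is strict, so for large $n$ the function $f(u)=(w^n(t+r^2u)-z)/r$ also satisfies $\sup_{[1,2]}|f-\phi|<1/2$. In particular $1<|f|<5$.

Split $f$ into four pieces, corresponding to the four sides of $\phi$. The first piece crosses the square of side $1$ centred at $-2-2i$ from left to right. The last piece crosses it from top to bottom. So these two pieces meet. The four pieces lie in the lower, right, upper and left half-planes in turn, so the resulting closed curve winds once around $0$.

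Thus the arc lies in the annulus $\{r<|\cdot-z|<5r\}$ and contains a closed curve winding once around $z$. This gives (i). It also gives (ii), because a closed curve in a simply connected domain does not wind around any point outside the domain. ∎

The law of a Brownian bridge of duration $t$, restricted to $[0,q]$ with $q<t$, is absolutely continuous with respect to that of Brownian motion. In particular *points are polar*: a planar bridge almost surely avoids any given point during $(0,t)$.

**Lemma 4.** *A stopping time of planar Brownian motion is almost surely a lasso time when it is finite. For a closed set $K$ and $\mu$-almost every loop $\ell$ that meets $K$, the first time at which $\ell$ hits $K$ is a lasso time.*

*Proof.* By the strong Markov property it suffices to treat time $0$. By scaling, the probability $p$ of (3) does not depend on $r$. It is positive because Wiener measure has full support. So (3) holds infinitely often with probability at least $p$, and hence with probability one by Blumenthal's zero–one law.

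A loop that meets $K$ first does so strictly before $t_\ell$, since $\ell(t_\ell)=\ell(0)$. The second claim therefore follows under each $\mathbb P_{t,x}$ by absolute continuity on $[0,q]$, for rational $q<t$. ∎

**Lemma 5.** *Almost surely, every $\ell\in\mathcal L$ has the following properties.*

**(i)** *If $\ell$ meets $\gamma$, it visits $\gamma(\sigma_\ell)$ at exactly one time, which lies in $(0,t_\ell)$. No other loop of $\mathcal L$ visits that point.*

**(ii)** *Let $\ell^n\to\ell$ be any convergent sequence of loops, and let $g^n\to\gamma$ be any uniformly convergent sequence of paths on $[0,1]$. Then, for all large $n$,*
$$\ell^n\subset D\iff\ell\subset D,\qquad\qquad \ell^n\cap g^n\ne\emptyset\iff\ell\cap\gamma\ne\emptyset .$$
*If $\ell$ meets $\gamma$, then $\sigma(g^n,\ell^n)\to\sigma_\ell$.*

*Proof.* Condition on $\gamma$. By polarity, $\mu\{\ell:z\in\ell\}=0$ for each $z$. In particular, almost surely no loop visits $0$. Almost surely, the conclusion of Lemma 4 also holds for every loop of $\mathcal L$ and each of the countably many sets
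$$K=\mathbb C,\qquad K=\mathbb C\setminus D,\qquad K=\gamma[0,s]\quad(s\in\mathbb Q\cap[0,1]).$$

(i) The use of polarity here follows [BS, §5.3]. Write $z_\ell=\gamma(\sigma_\ell)$. By the Mecke formula, the expected number of ordered pairs of distinct loops $(\ell,\ell')$ with $\sigma_\ell<\infty$ and $z_\ell\in\ell'$ is
$$\int_{\{\sigma_\ell<\infty\}}\mu\{\ell':z_\ell\in\ell'\}\,\mu(d\ell)=0.$$

Taking $K=\mathbb C$ shows that $0$ is a lasso time of $\ell$. Suppose that $\ell(0)=z_\ell$. Lemma 3(i), with $w^n=\ell$ and $5r<|z_\ell|$, then shows that $\ell$ meets $\gamma[0,\sigma_\ell]$ at a point other than $z_\ell$. This contradicts the definition of $\sigma_\ell$. So all visits to $z_\ell$ occur in $(0,t_\ell)$.

If there are two visits, choose a rational $q$ strictly between them. Then $z_\ell$ is the first point of $\gamma$ on $\ell[0,q]$, and $\ell$ visits it during $(q,t_\ell)$. But for fixed $q$, the first point of $\gamma$ on $\ell[0,q]$ is determined by $\ell|_{[0,q]}$. By the Markov property of the bridge and polarity, it is almost surely not visited during $(q,t_\ell)$.

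(ii) If $\ell\subset D$, then $\ell^n\subset D$ for large $n$ by compactness. Otherwise $\ell$ is outside $D$ at a lasso time, and Lemma 3(ii) gives $\ell^n\not\subset D$ for large $n$.

Put $s_n=\sigma(g^n,\ell^n)\in[0,1]\cup\{\infty\}$. Every finite limit point $s$ of $(s_n)$ satisfies $\gamma(s)\in\ell$. Hence $\liminf s_n\ge\sigma_\ell$. In particular, if $\ell$ misses $\gamma$, then $s_n=\infty$ for large $n$.

If $\ell$ meets $\gamma$, take a rational $s\in[\sigma_\ell,1]$. At some lasso time, $\ell$ is at a point $z\ne0$ of $\gamma[0,s]$. Apply Lemma 3(i) with $5r<|z|$. For large $n$, the path $g^n[0,s]$ joins $\mathbb C\setminus B(z,5r)$ to $B(z,r)$, so it meets $\ell^n$. Thus $s_n\le s$ for large $n$. As $s$ was arbitrary, $s_n\to\sigma_\ell$. ∎

## 4. Proof of Theorem 1

Part (a) follows from Lemma 5(i).

### Step 1. A joint limit

First we check that $W^n$ converges in law to stopped Brownian motion. By the theorems of Donsker and Skorokhod, we may let the unstopped walks converge almost surely, locally uniformly, to a Brownian motion. Its exit time $\tau$ from $D$ is almost surely finite, and compactness gives $\liminf\tau^n\ge\tau$. By Lemma 4, $\tau$ is a lasso time. Lemma 3(ii), applied on $[0,\tau+1]$, then gives $\limsup\tau^n\le\tau$. So the stopped paths converge in $\mathcal P$.

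Together with (A) and (B), this shows that the triples $(\gamma^n,\mathcal L^n,W^n)$ of Section 2 are tight in $\mathcal U\times\mathcal P^{\mathbb N}\times\mathcal P$. Take any subsequence that converges in law. By Skorokhod's representation theorem we may assume that, along it,
$$(\gamma^n,\mathcal L^n,W^n)\longrightarrow(\gamma,\mathcal L,W)\qquad\text{almost surely.}$$
Here $\gamma$ and $\mathcal L$ are an independent SLE₂ and loop soup, and $W$ is a Brownian motion stopped at its exit time $\tau$ from $D$. Each $W^n$ is still obtained from $(\gamma^n,\mathcal L^n)$ by insertion, for some choice of roots and orders, because this is an almost sure property of the triple.

By Lemma 4 at deterministic times and Fubini's theorem, almost surely
$$\text{Lebesgue-almost every }t\in(0,\tau)\text{ is a lasso time of }W\text{ with }W(t)\ne0. \tag{4}$$
Lemma 5 concerns only the law of $(\gamma,\mathcal L)$, and (4) concerns only the law of $W$. So both hold in this coupling.

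Fix an outcome for which the convergence, Lemma 5 and (4) all hold. Steps 2 and 3 are deterministic. Parametrise the curves $\gamma^n$ by $[0,1]$ so that they converge uniformly to $\gamma$. Write $t_i=t_{\ell_i}$, $\sigma_i=\sigma_{\ell_i}$ and $I=\{i:\ell_i\in\mathcal L_\gamma\}$.

### Step 2. The loops appear in $W$, correctly rooted and ordered

By Lemma 5(ii), for each $i$ and all large $n$, the loop $\ell_i^n$ is inserted if and only if $i\in I$. Moreover $\sigma_i^n:=\sigma(\gamma^n,\ell_i^n)\to\sigma_i$ for $i\in I$.

For $i\in I$ and large $n$, let $a_i^n$ be the time at which $W^n$ starts this loop, and let $\theta_i^n$ be the time at which the loop was rerooted. Then
$$W^n(a_i^n+u)=\bar\ell_i^{\,n}(\theta_i^n+u)\quad(0\le u\le t_{\ell_i^n}),\qquad\qquad \ell_i^n(\theta_i^n)=\gamma^n(\sigma_i^n).$$
For each $i$, the numbers $a_i^n$ and $\theta_i^n$ are bounded. Pass to a diagonal subsequence along which $a_i^n\to a_i$ and $\theta_i^n\to\theta_i$ for all $i\in I$.

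The second identity gives $\ell_i(\theta_i)=\gamma(\sigma_i)$, so $\theta_i=\theta_{\ell_i}$ by (a). The first gives
$$W(a_i+u)=\bar\ell_i(\theta_{\ell_i}+u)\qquad(0\le u\le t_i). \tag{5}$$
Put $J_i=[a_i,a_i+t_i]\subset[0,\tau]$. If $\sigma_i<\sigma_j$, then $\sigma_i^n<\sigma_j^n$ for large $n$, so $W^n$ finishes $\ell_i^n$ before starting $\ell_j^n$. Hence, for $i,j\in I$,
$$\sigma_i<\sigma_j\ \Longrightarrow\ a_i+t_i\le a_j. \tag{6}$$

### Step 3. The intervals $J_i$ cover almost all of $[0,\tau]$

Let $t$ be as in (4), and put $z=W(t)$. Apply Lemma 3 to $W^n\to W$, choosing $r$ with $5r<|z|$. Then choose $\delta\in(0,r^2)$ such that $W[t,t+\delta]\subset B(z,r)$. For large $n$ we also have $W^n[t,t+\delta]\subset B(z,r)$.

We claim that, for large $n$, the interval $[t,t+\delta]$ contains no spine time. Suppose $u$ is one, with $W^n(u)=\gamma^n(s)$. Then $\gamma^n[0,s]$ joins $0$ to $B(z,r)$. By Lemma 3(i), it meets $W^n[t+r^2,t+2r^2]$ at a point outside $B(z,r)$. This point is visited after time $u$ and differs from $W^n(u)$, which contradicts (2).

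So $[t,t+\delta]$ lies in the time interval of a single inserted loop $\ell_{i(n)}^n$. This loop has duration at least $\delta$ and lies in the range of $W^n$, which is bounded uniformly in $n$. Hence $h(\ell_{i(n)}^n)\le R$ for some $R$ independent of $n$.

Choose $m$ with $h(\ell_m)>R$. For large $n$ we have $h(\ell_m^n)>R$, and therefore $i(n)<m$. Some index $i$ thus equals $i(n)$ for infinitely many $n$. By Step 2 it belongs to $I$, and passing to the limit gives $t\in J_i$.

### Step 4. Conclusion

By (a) and (6), the intervals $J_i$ have disjoint interiors and are ordered like the $\sigma_i$. By Step 3, they cover $[0,\tau]$ up to a null set. Computing the lengths of $[0,\tau]$ and of $[0,a_i]$ gives
$$\tau=\sum_{i\in I}t_i=t_X,\qquad\qquad a_i=\sum_{j\in I,\ \sigma_j<\sigma_i}t_j=T(\sigma_i).$$
So $t_X<\infty$, and (5) says that the continuous path $W$ satisfies (1). It is the only continuous path that does, because the union of the $J_i$ is dense. Thus $X$ exists and $X=W$ almost surely.

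Both the existence of $X$ and $X$ itself depend measurably on $(\gamma,\mathcal L)$. Indeed, (1) explicitly defines a function at almost every time; $X$ exists exactly when that function has a $C^1$ primitive, and $X$ is then its derivative. So (b) and (c) are statements about the law of $(\gamma,\mathcal L)$, and we have proved them.

Finally, every subsequential limit of the tight sequence $(\gamma^n,\mathcal L^n,W^n)$ has the law of $(\gamma,\mathcal L,X)$. The whole sequence of triples therefore converges in law, which proves (d). ∎

## 5. Complements

These consequences are not needed for Theorem 1.

**Recovering the curve.** Almost surely, $\gamma(s)=X(T(s))$ for every $s\in[0,1]$. If $s=\sigma_i$ for some $i\in I$, this is (1) with $u=0$. Otherwise, let $u_n$ be a spine time with $W^n(u_n)=\gamma^n(s)$, and let $u$ be a limit point of $(u_n)$. Then $W(u)=\gamma(s)$. The interval $J_i$ lies to the left of $u$ when $\sigma_i<s$, and to the right when $\sigma_i>s$. Step 3 now gives $u=T(s)$.

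Since $\gamma$ is injective, it follows that $T$ is strictly increasing. Hence the attachment times $\sigma_\ell$ are dense in $[0,1]$.

**Natural parametrisation.** Suppose that $\gamma^n$, run at a suitably normalised constant speed, converges in law in $\mathcal P$ to $\gamma$ in its natural parametrisation. This is the input that [BS] take from Lawler and Viklund [LV]. Using it in place of (A) leaves the proof unchanged and gives (d) in $\mathcal P\times\mathcal P$.

**The massive case** [BS, Corollary 1.4]. Kill the walk with probability $m^2/(2n^2)$ at each step, and condition it to leave $D$ alive. Radial massive SLE₂ is the scaling limit of its loop-erasure. The conditioning weights the law of $(\gamma^n,W^n)$ by
$$\big(1-m^2/(2n^2)\big)^{\lceil 2n^2\tau^n\rceil}.$$
For large $n$ these weights lie in $[0,1]$. By (d), the conditioned pair therefore converges to $(\gamma,X)$ weighted by $e^{-m^2t_X}$. Under the weighted law, $\gamma$ is thus massive SLE₂. By (c), $X$ is Brownian motion killed at rate $m^2$ and conditioned to leave $D$ alive.

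Finally, $e^{-m^2t_X}=\prod_{\ell\in\mathcal L_\gamma}e^{-m^2t_\ell}$. The Laplace functional then shows that, under the weighted law and given $\gamma$, the collection $\mathcal L_\gamma$ is Poisson with its intensity multiplied by $e^{-m^2t_\ell}$. This is the law of the loops met by $\gamma$ in an independent soup where each loop is kept with probability $e^{-m^2t_\ell}$, which proves the massive version of the theorem.

## References

[A] Ambrosio, *Reconstructing planar Brownian motion from SLE₂ and Brownian loop-soups*, as cited in [CLSX].

[BS] N. Berestycki and I. Sauzedde, *Brownian paths as loop-decorated SLEs*, arXiv:2602.04673 (2026).

[C] G. Cai, *The Brownian loop-catcher*, arXiv:2607.18070 (2026).

[CLS] G. Cai, X. Li and D. Shiraishi, *Characterization and scaling limit of three-dimensional loop-erased random walk and random-walk loop-catchers*, arXiv:2610.12047 (2026).

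[CLSX] G. Cai, X. Li, D. Shiraishi and A. Xia, *The boosted loop-erased random walk*, arXiv:2610.32821 (2026).

[L] G. F. Lawler, *Topics in loop measures and the loop-erased walk*, Probab. Surv. 15 (2018); arXiv:1709.07531.

[LL] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.

[LSW1] G. F. Lawler, O. Schramm and W. Werner, *Conformal restriction: the chordal case*, J. Amer. Math. Soc. 16 (2003).

[LSW2] G. F. Lawler, O. Schramm and W. Werner, *Conformal invariance of planar loop-erased random walks and uniform spanning trees*, Ann. Probab. 32 (2004); arXiv:math/0112234.

[LT] G. F. Lawler and J. A. Trujillo Ferreras, *Random walk loop soup*, Trans. Amer. Math. Soc. 359 (2007); arXiv:math/0409291.

[LV] G. F. Lawler and F. Viklund, *Convergence of loop-erased random walk in the natural parameterization*, Duke Math. J. 170 (2021).

[LW] G. F. Lawler and W. Werner, *The Brownian loop soup*, Probab. Theory Related Fields 128 (2004); arXiv:math/0304419.

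[SS] A. Sapozhnikov and D. Shiraishi, *On Brownian motion, simple paths, and loops*, Probab. Theory Related Fields 172 (2018); arXiv:1512.04864.

[Z] D. Zhan, *Loop-erasure of planar Brownian motion*, Comm. Math. Phys. 303 (2011); arXiv:1001.3189.
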